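\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eop}{\hfill$\blacksquare$}

\title{Perfect Omniscience, Tree Packing and the Cost of Asynchronous Reliable Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider reliable broadcast of an $L$-bit string among $m$ terminals in an asynchronous network, where $t<m/3$ terminals may be Byzantine. The objective is to minimize the number of bits sent by the fault-free terminals when $L$ is large. For $t$ near $m/3$, the best known protocols use cryptographic hashing and send about $\frac32 mL$ bits. The factor $\frac32$ is known to be optimal within a restricted class of protocols.

First, we determine the exact leading term for error-free protocols, for all $m$ and $t$. It is $(4t+1)L$ if $m=3t+1$, and $\big(m-1+\frac{t^2}{m-2t-1}\big)L$ otherwise. At maximum resilience the optimal factor thus tends to $\frac43$. The protocol sends data along packed trees, under pairwise pads that verify earlier data. Second, we show that linear protocols cannot achieve a factor below $2$ in this limit. Third, we show that with a collision-resistant hash function the optimal factor tends to $1$.
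\end{abstract}

\section{Introduction}

Suppose that the terminals in $\M=\{1,\ldots,m\}$ are joined pairwise by links with arbitrary finite delays, and that an adversary controls up to $t$ of them, where $m\ge 3t+1$. Terminal $1$, the \emph{source}, holds a string of $L$ bits. In a \emph{reliable broadcast}, either all the fault-free terminals output one and the same string or none of them produces an output. If the source is fault-free, they must all output its string. The goal is to do this with as few bits as possible. Since every terminal must receive the string, the number of bits is usually divided by $mL$, and the ratio for large $L$ is called the \emph{overhead}.

Bracha's protocol \cite{Bracha} sends $O(m^2L)$ bits. For $t$ near $m/3$, and using hash functions, Cachin and Tessaro \cite{CT} obtained overhead $3$, Locher \cite{Locher} obtained $2$, and Locher and Shoup \cite{MiniCast} obtained $\frac32$. Locher also proved a lower bound of $\frac32$ for a restricted class of protocols. Error-free protocols, which use no cryptography, with $O(mL)$ bits for large $L$ appear in \cite{Patra,Nayak,Alhaddad}. To our knowledge, no overhead below $\frac32$ was known at this resilience, with or without cryptography, and no lower bound above $1$ was known for unrestricted protocols. We find the optimal overhead in both settings.

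Packed trees also appear in the work of Nitinawarat and Narayan \cite{NN} on perfect secret keys. There, each edge of a multigraph carries a string known to its two ends. Trees are packed into the multigraph, and modulo $2$ sums of strings on adjacent tree edges are announced. Every terminal then recovers the whole of each tree without error, a step toward what is called \emph{perfect omniscience}. Our protocol resembles this mechanism read backwards. If a value travels along packed trees under pairwise pads, and all the terminals end up with the same value, then the two ends of each edge used the same pad. We let the pads be check symbols of the preceding piece of the input. The same bits then deliver one piece and verify another.

The check symbols also have a parallel in \cite{NN}. A coset of a linear communication for perfect omniscience is a set of edge labelings in which membership can be tested locally, and each member is determined by the labels at any one terminal. Such a set is a code for testing equality. Our code is larger, with quadratic local conditions in place of linear ones.

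Several ingredients have precedents. Liang and Vaidya \cite{LV10,LV12} used linear equality checks and tree packing for synchronous broadcast, together with cut arguments similar to ours. Quadratic conditions on integer vectors go back to Behrend \cite{Behrend}. They were used against Byzantine nodes by Kosut, Tong and Tse \cite{KTT}, for equality testing by Alon, Efremenko and Sudakov \cite{AES}, and for entanglement distillation by Vrana and Christandl \cite{VC}. In particular, \cite{AES} gives the optimal rate for testing equality on a single complete graph. Our backward induction resembles backward decoding \cite{WM}. Drawing distinct coded blocks from several servers is an idea of \cite{BLM}.

We make three contributions.

First, we determine the minimum cost of error-free reliable broadcast up to a term of lower order in $L$. The overhead is always below $\frac43$, and tends to $\frac43$ at maximum resilience. The converse holds for all protocols, regardless of their number of rounds.

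Second, we show that the quadratic conditions cannot be dispensed with. Linear protocols obey a tree packing bound of the kind found in \cite{NN}, which forces overhead $2$ in the same limit.

Third, a simplified form of our protocol that uses a hash function sends $(m-1)L$ bits plus a term of lower order. Thus, freedom from error has a price in the leading term, and we obtain this price exactly.

Section II gives the model. The results are stated in Section III and proved in Section IV. Section V lists some remaining questions.

\section{Preliminaries}

Throughout, $t\ge1$ and $m\ge 3t+1$. We write
\[
q=m-t,\qquad k=m-2t-1,
\]
so that $k\ge t$ and $q-1=k+t\le 2k$. A \emph{quorum} is a set of $q$ terminals. Any two quorums share at least $k+1$ terminals, and every quorum contains at least $k+1$ fault-free terminals. Logarithms are to the base $2$.

\textbf{Definition 1:} A \emph{protocol} assigns a deterministic program to each terminal. A terminal takes an initial step, and then one step whenever a message is delivered to it. In a step it may send messages, and it may produce its single, irrevocable output. It keeps running after its output. The recipient of a message knows who sent it.

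An adversary of unlimited power, who sees everything, controls a set $F$ of at most $t$ \emph{faulty} terminals. It also chooses the order of deliveries, subject to every message between fault-free terminals being delivered eventually.

\textbf{Definition 2:} A protocol is an \emph{error-free reliable broadcast} for $L$-bit strings if every execution has the following properties.
\begin{itemize}
\item \emph{Validity:} if the source is fault-free, every fault-free terminal outputs the source's input.
\item \emph{Agreement:} no two fault-free terminals output different strings.
\item \emph{Totality:} if one fault-free terminal produces an output, then all of them do.
\end{itemize}

\textbf{Definition 3:} The \emph{cost} of a protocol is the largest total number of bits sent by the fault-free terminals in an execution. The minimum cost of an error-free reliable broadcast is denoted by $C_L(m,t)$.

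Messages are self-delimiting binary strings that include the indices of their sender and recipient, and all their bits are counted. This convention prevents the choice of a link or of a length from conveying uncounted information. In our protocols such headers affect only the terms of lower order.

\section{Results}

\subsection{The Cost of Error-Free Reliable Broadcast}

Let
\begin{equation}\label{eq:Gamma}
\Gamma(m,t)=\frac{q-1}{k}\max\Big\{k,\frac q2\Big\}+\frac{t(q-1)}{k}.
\end{equation}
Since $q/2\le k$ exactly when $m\ge3t+2$, this says that
\[
\Gamma(m,t)=\begin{cases}4t+1,& m=3t+1,\\[2pt] m-1+\dfrac{t^2}{m-2t-1},& m\ge 3t+2.\end{cases}
\]

\textbf{Theorem 1:} \emph{For fixed $m$ and $t$, as $L\to\infty$,}
\[
\Gamma(m,t)(L-2)\ \le\ C_L(m,t)\ \le\ \Gamma(m,t)L+O(L^{3/4}).
\]
\emph{The lower bound holds for every $L$.}

\emph{Remarks:} (i) We always have $\Gamma(m,t)<\frac43m$. If $m\to\infty$ and $t/m\to\tau\le\frac13$, the optimal overhead tends to $1+\tau^2/(1-2\tau)$.

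(ii) The first term in (\ref{eq:Gamma}) is the cost of bringing one quorum to agreement. The second charges $(q-1)/k$ to each of the $t$ terminals that may be left behind.

(iii) The constant in $O(L^{3/4})$ depends on $m$, and in our proof it is exponential in $m$. The theorem settles the leading term; it does not provide a practical protocol.

\subsection{Linear Protocols and Tree Packing}

\textbf{Definition 4:} A protocol is \emph{linear} if the following holds whenever no terminal is faulty and the deliveries follow a fixed rule that depends only on the endpoints and sending order of messages. The order, endpoints and lengths of the messages, and the steps at which outputs occur, do not depend on the input. Each message is an affine function of the input over $GF(2)$.

\textbf{Proposition 2:} \emph{Every linear error-free reliable broadcast has cost at least}
\[
\Big(\frac{q(q-1)}{k+1}+\frac{t(q-1)}{k}\Big)(L-2).
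\]

\emph{Remark:} For $m=3t+1$ the coefficient is $6t-2+\frac{2}{t+1}$, so the overhead is at least $2-o(1)$ for large $t$. The loss has a simple explanation. The complete graph on $k+1$ vertices has spanning tree packing rate $(k+1)/2$, which by \cite{NN} is also its perfect secret key capacity. This is how many bits a linear check can verify per bit sent on each edge. Our check verifies $k$ bits.

\textbf{Example:} Let $m=7$ and $t=2$, so that $q=5$ and $k=2$. To leading order, an optimal protocol spends $L/2$ bits on each of the ten pairs in a quorum, and $2L$ bits on each of the other two terminals. The total is $9L$. A linear protocol needs at least $\frac{32}{3}L$.

\subsection{Reliable Broadcast with a Hash Function}

Now suppose that all terminals can evaluate a function $D$ with $\kappa$-bit values, called \emph{digests}. An execution is \emph{collision-free} if the fault-free terminals, taken together, never evaluate $D$ on two different strings with the same digest.

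\textbf{Theorem 3:} \emph{Let $\kappa\ge\log(mL)$ and $L\ge m^3\kappa$. There is a protocol of cost at most}
\[
(m-1)L+O\big(m^{5/2}\sqrt{\kappa L}\big),
\]
\emph{with an absolute implied constant, that satisfies validity, agreement and totality in every collision-free execution.}

\emph{Remark:} The leading term is optimal, since $m-1$ terminals have to receive the input. It improves on the $\frac32mL$ of \cite{MiniCast} once $L$ exceeds a constant multiple of $m^3\kappa$. Theorems 1 and 3 show that the lower bound of \cite{Locher} does not extend to all protocols.

\section{Proofs}

\textbf{Proof of Theorem 1:} We prove achievability first, using three lemmas. The first is Bracha's protocol, which we apply only to control information.

\textbf{Lemma 1:} \cite{Bracha} \emph{For any $\ell$ and any designated source, there is an error-free reliable broadcast of $\ell$-bit strings in which a fault-free terminal sends at most three messages to each terminal, each consisting of a header and an $\ell$-bit string.}

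We say that a terminal \emph{posts} a string when it broadcasts it by Lemma 1. A terminal \emph{sees} the string when it outputs it. The instances available for posting are fixed in advance and have distinct tags. In each instance, all the fault-free terminals that see a string see the same one, and if one sees it then all eventually do.

The next lemma, proved in Appendix A, provides the check symbols. In it and in the rest of this proof, implied constants depend only on $m$.

\textbf{Lemma 2:} \emph{For all large $b$ there are an integer $\beta$ with $b\le\beta\le b+O(\sqrt b)$ and maps $h_{uv}=h_{vu}:\{0,1\}^{kb}\to\{0,1\}^{\beta}$, for $u\ne v$ in $\M$, with the following properties.}

\emph{(a) For each $v$, the values $h_{uv}(x)$ for any $k$ terminals $u\neq v$ determine $x$.}

\emph{(b) If $H\subseteq\M$, $|H|\ge k+1$, and the strings $x_v$, $v\in H$, satisfy $h_{uv}(x_u)=h_{uv}(x_v)$ for all distinct $u,v\in H$, then all the $x_v$ are equal.}

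Let $T$ be a positive integer, and call a string of $B=2kbT$ bits a \emph{block}. A \emph{session} is a procedure by which the members of one quorum try to share one block. A member either \emph{succeeds}, holding a block, or waits forever. Messages that arrive early are stored, and malformed or repeated messages are ignored.

\textbf{Lemma 3:} \emph{Let $Q$ be a quorum. There are sessions of the following two kinds, each using $O(T)$ messages. The bit counts exclude headers and hold whatever the faulty terminals do.}

\emph{(i) A source session, when $1\in Q$. Terminal $1$ starts with a block, and the fault-free members send at most}
\[
\frac{q-1}{k}\max\Big\{k,\frac q2\Big\}B\,\big(1+O(T^{-1}+b^{-1/2})\big)\ \text{bits}.
\]

\emph{(ii) A relay session, for a nonempty set $W\subset Q$ of learners with $|Q\setminus W|\ge k+1$. The other members, the holders, start with blocks, and we assume that those of the fault-free holders are equal. The fault-free members send at most}
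\[
|W|\,\frac{q-1}{k}\,B\,\big(1+O(b^{-1/2})\big)\ \text{bits}.
\]

\emph{In both cases a member that starts with a block keeps it, and the following hold.}

\emph{Soundness: if all fault-free members succeed, they hold the same block.}

\emph{Completeness: if all members are fault-free and take part, they all succeed.}

\emph{Proof:} (i) Call the members of $Q\setminus\{1\}$ \emph{peers}. We pack $2k$ spanning trees of $Q$, directed away from the source. For each peer $u$, take the tree $S_u$ consisting of the link $(1,u)$ and the links from $u$ to all other peers. In addition, take $2k-q+1\ge0$ copies of the star centered at $1$. Each link between peers lies in one tree, and each link $(1,u)$ lies in $2k-q+2$ trees.

Split the block into $T$ \emph{pieces} of $2kb$ bits. Split each piece $x$ into $2k$ symbols of $b$ bits, one for each tree. For a link $e$, let $\varphi_e(x)$ list the symbols of the trees that contain $e$.

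Apply Lemma 2 with $2b$ in place of $b$. Appending a zero if necessary, let the values of $h_{uv}$ have even length $2b'$, where $b\le b'\le b+O(\sqrt b)$. Define the \emph{pads} as follows. For a peer $u$, let $\psi_{(1,u)}=h_{1u}$. For peers $u<v$, let $\psi_{(u,v)}$ and $\psi_{(v,u)}$ be the two halves of $h_{uv}$. Words on links between peers have $b'$ bits, and words from the source have $\max\{2,2k-q+2\}b'$ bits. Shorter strings are extended with zeros.

Each member $v$ forms versions $x_v^1,\ldots,x_v^T$ of the pieces, and sets $x_v^0=x_v^{T+1}=0$. The source's versions are the true pieces. In stage $j=1,\ldots,T+1$, the word sent on $e=(u,v)$ is
\begin{equation}\label{eq:word}
\varphi_e(x_u^j)\oplus\psi_e(x_u^{j-1}).
\end{equation}
For $j\le T$, the peer $v$ adds its own pad $\psi_e(x_v^{j-1})$ to this word and reads from the result the symbols of the trees containing $e$. Every tree enters $v$ exactly once, so this defines $x_v^j$. The only symbol of $x_v^j$ that $v$ has to forward is that of $S_v$, which comes directly from the source. Hence no circular waiting occurs.

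The source succeeds when it has sent its words. A peer $v$ succeeds when it has sent its words and, for every incoming link $e$ and every stage $j$, has received the word
\begin{equation}\label{eq:test}
\varphi_e(x_v^j)\oplus\psi_e(x_v^{j-1}).
\end{equation}
If all members are fault-free, induction on $j$ shows that all versions are correct and that all tests are passed. This is completeness.

For soundness, let $H$ be the set of fault-free members, so that $|H|\ge k+1$, and suppose that they all succeed. Then (\ref{eq:word}) equals (\ref{eq:test}) for every link within $H$ and every $j$. The versions $x_v^{T+1}$ agree by definition. If the versions $x_v^j$, $v\in H$, agree, then the terms $\varphi_e$ cancel, and
\[
\psi_e(x_u^{j-1})=\psi_e(x_v^{j-1})
\]
for every link $e=(u,v)$ within $H$. Therefore $h_{uv}(x_u^{j-1})=h_{uv}(x_v^{j-1})$ for all distinct $u,v\in H$. By Lemma 2(b), the versions $x_v^{j-1}$ agree. Backward induction on $j$ gives soundness.

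Each stage uses at most
\[
(q-1)\big(q-2+\max\{2,2k-q+2\}\big)b'=(q-1)\max\{q,2k\}b'
\]
bits. Multiplying by $T+1$ gives the stated bound.

(ii) Apply Lemma 2 to whole blocks, that is, with $2bT$ in place of $b$. Each holder $u$, with block $y_u$, sends $h_{uv}(y_u)$ to each learner $v$ and succeeds. A learner $v$ waits for all the holders and looks for a block $y_v$ consistent with all their messages. There is at most one, by Lemma 2(a). If there is none, it waits forever. Otherwise it sends $h_{vw}(y_v)$ to every learner $w>v$. It succeeds once it has received $h_{uv}(y_v)$ from every learner $u<v$.

Completeness is clear. If all fault-free members succeed, then $h_{uv}(y_u)=h_{uv}(y_v)$ for every pair of them. This holds by assumption for two holders, and by the tests for any other pair. Lemma 2(b) gives soundness. At most $|W|(q-1)$ words are sent, each of $(B/k)(1+O(b^{-1/2}))$ bits. \eop

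\emph{The protocol.} A quorum containing a faulty terminal may stall, and cannot be told apart from a slow one. We therefore let all quorums work concurrently, on different coded blocks. A fixed supply of posted \emph{tickets} limits the total work.

Let
\[
N=T=\lceil L^{1/4}\rceil,\qquad b=\lceil L/(2kNT)\rceil,\qquad p=4^m.
\]
The input, extended with zeros, is regarded as a polynomial $f$ of degree less than $N$ over $GF(2^B)$. Each session has a \emph{label}. There will be $O(N)$ labels, so for large $L$ we may identify them with distinct field elements. A terminal takes part at most once in each session. When it succeeds, it posts an acknowledgment for the label. A session is \emph{certified at $v$} when $v$ has seen acknowledgments from all members of its quorum. Terminals process certifications one at a time.

\emph{Step 1.} Source sessions have labels $(Q,i)$, where $Q$ is a quorum containing $1$ and $1\le i\le N$. The source has $N+p$ posting instances for tickets, and a ticket names one label. A member of $Q$ takes part in $(Q,i)$ once it has seen a ticket naming it. The source's block in the session with label $z$ is $f(z)$.

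The source begins by posting tickets for all labels $(Q,1)$. Whenever a session $(Q,i)$ is certified at the source, and fewer than $N$ sessions have been certified there in all, it posts a ticket for $(Q,i+1)$. It thus uses fewer than $N+p$ tickets. When $N$ sessions have been certified, it posts the list $Z$ of their labels.

A terminal \emph{accepts} $Z$ when it has seen this list, the list consists of $N$ distinct labels of source sessions, and all these sessions are certified at it. If one fault-free terminal accepts a list, then all eventually accept the same list.

Suppose that this happens. By soundness, for each $z\in Z$ the fault-free members of the quorum of $z$ hold a common block $y_z$. Let $N_Q$ be the number of labels in $Z$ with quorum $Q$. If $N_Q\ge1$, let $f_Q$ be the polynomial of degree less than $N_Q$ with $f_Q(z)=y_z$ at these labels. Each fault-free member of $Q$ computes $f_Q$ upon accepting $Z$.

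\emph{Step 2.} After accepting $Z$, the terminals do the following for each $Q$ with $N_Q\ge1$.

A \emph{type} is a pair $\theta=(Q',W)$, where $Q'$ is any quorum and $\emptyset\ne W\subseteq Q'\setminus Q$. There are at most $p$ types. Relay sessions have labels $(Q,\theta,i)$, $1\le i\le N$, with quorum $Q'$ and learners $W$. The holders include $Q\cap Q'$, so there are at least $k+1$ of them.

Each $v\notin Q$ has $N+p$ posting instances for tickets concerning $Q$. Only the first $N_Q+p$ of these are honored. A member of $Q'$ takes part in a session once it has seen, from every learner, an honored ticket naming that session. A holder must in addition have computed $f_Q$, and it starts with the value of $f_Q$ at the label.

A terminal $v\notin Q$ begins by posting tickets for $(Q,\theta,1)$, for all types in which it is a learner. Whenever a session $(Q,\theta,i)$ in which it is a learner is certified at $v$, it records its block. If it has recorded fewer than $N_Q$ blocks for $Q$, it posts a ticket for $(Q,\theta,i+1)$. When it has recorded $N_Q$ blocks, it computes $f_Q$ by interpolation. It uses its instances in order and posts fewer than $N_Q+p$ tickets, so all of them are honored.

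\emph{Step 3.} A terminal that has computed every $f_Q$ knows $y_z$ for all $z\in Z$. It interpolates the polynomial of degree less than $N$ through these values, and outputs its first $L$ bits.

\emph{Agreement.} We claim that any polynomial computed as $f_Q$ by a fault-free terminal is correct. This holds for members of $Q$. For the others, use induction on the time of computation. Each block recorded by such a terminal comes from a certified relay session. The fault-free holders of that session computed $f_Q$ earlier, and hence correctly. At least one such holder exists, since $k+1>t$. By soundness, the recorded block is the value of $f_Q$ at the label. The labels are distinct, and the claim follows. All outputs of fault-free terminals are therefore the same function of $(y_z)_{z\in Z}$.

\emph{Totality.} Suppose that a fault-free terminal accepts $Z$, so that all do. Suppose also that a fault-free terminal $v$ never computes some $f_Q$. Choose a quorum $Q'$ of fault-free terminals containing $v$, and let $W$ consist of its members that never compute $f_Q$. Then $\theta=(Q',W)$ is a type.

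All holders of this type eventually compute $f_Q$. None of its learners ever records $N_Q$ blocks, so none stops posting tickets. By completeness and induction on $i$, the sessions $(Q,\theta,i)$, $i=1,\ldots,N_Q$, become certified at all fault-free terminals. Then $v$ records $N_Q$ blocks, a contradiction. Hence every fault-free terminal produces an output.

\emph{Validity.} Let the source be fault-free, and choose a quorum of fault-free terminals containing it. By completeness, the sessions of this quorum keep being certified for as long as the source posts tickets. So the source eventually posts $Z$, and all fault-free terminals accept it. The source belongs to the quorum of each $z\in Z$, so $y_z=f(z)$. By the two preceding arguments, all fault-free terminals output the input.

\emph{Cost.} Each posting instance yields at most one ticket, even if its owner is faulty. Hence fault-free terminals take part in at most $N+p$ source sessions. Likewise, the sum of $|W|$ over all relay sessions in which a fault-free terminal takes part is at most the number of honored tickets, which is at most
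\[
\sum_{Q:\,N_Q\ge1}t(N_Q+p)\le t(N+p^2).
\]
By Lemma 3, the sessions use at most
\[
\Gamma(m,t)\,(N+p^2)B\,\big(1+O(T^{-1}+b^{-1/2})\big)
\]
bits, apart from headers. Here $NB\le L+2kNT$, and $N$, $T$ and $\sqrt b$ all have order $L^{1/4}$. This bound is therefore $\Gamma(m,t)L+O(L^{3/4})$.

The sessions have $O(NT)$ messages, with headers of $O(\log L)$ bits. There are $O(N)$ posting instances for strings of $O(\log L)$ bits, and one for the list $Z$, of $O(N\log L)$ bits. These add $O(L^{1/2}\log L)$ bits in all. This proves achievability.

\emph{Converse.} We use the following splicing lemma, proved in Appendix B.

\textbf{Lemma 4:} \emph{Consider an error-free reliable broadcast. Let $|F|\le t$, $v\notin F$ and $H=\M\setminus(F\cup\{v\})$. Let $\alpha$ and $\alpha'$ be finite initial segments of executions without faults. Suppose that the messages delivered between $v$ and $H$, in both directions and listed in order of delivery, are the same in $\alpha$ and $\alpha'$. If $v$ outputs $x$ in $\alpha$ and some terminal of $H$ outputs $x'$ in $\alpha'$, then $x=x'$.}

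Fix a protocol, a quorum $Q$ containing $1$, and a set $R\subset Q$ of size $q-1$ containing $1$. To \emph{run} a set $S$ of terminals means to deliver, repeatedly, the oldest undelivered message with both endpoints in $S$. For each input $x$, define a segment $\alpha(x)$ without faults as follows. After all the initial steps, in the \emph{first phase}, run $Q$ until all its members have produced outputs. Then, for each $v\notin Q$ in turn, in the \emph{phase of $v$}, run $R\cup\{v\}$ until $v$ has produced an output.

Every phase ends. Indeed, the set $S$ being run contains the source and has size $q$. The other $t$ terminals could be faulty ones that never sent their undelivered messages. A phase that did not end would thus give an admissible execution violating validity. Validity also shows that all outputs in $\alpha(x)$ equal $x$.

Let $x$ be uniformly distributed. We use the fact that an injective map from $\{0,1\}^L$ to binary strings has expected length at least $L-2$. This holds because, for each $j\ge1$, the length is at most $L-j$ with probability less than $2^{1-j}$. Note that a concatenation of messages determines the list of those messages.

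Take $v\notin Q$ and $F\subset R$ with $|F|=t$. Up to the end of its phase, $v$ has exchanged messages only with $R$, and only during that phase. Also, the terminals of $R\setminus F$ have already output $x$. By Lemma 4, the list of messages delivered between $v$ and $R\setminus F$ is an injective function of $x$. Its expected length is thus at least $L-2$. Each member of $R$ lies outside a fraction $k/(q-1)$ of the sets $F$. Averaging over $F$, the expected number of bits delivered in the phase of $v$ is at least
\begin{equation}\label{eq:late}
\frac{q-1}{k}(L-2).
\end{equation}

Now take $v\in Q$. Apply the same argument to the first phase, with $Q\setminus\{v\}$ in place of $R$. It shows that the expected number of bits delivered to or from $v$ in this phase is at least (\ref{eq:late}). Summing over $v\in Q$ counts each message at most twice. So the first phase delivers at least
\begin{equation}\label{eq:first1}
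\frac{q(q-1)}{2k}(L-2)
\end{equation}
bits in expectation. Moreover, the messages delivered to any $v\in Q\setminus\{1\}$ in this phase determine its output $x$. So the first phase also delivers at least
\begin{equation}\label{eq:first2}
(q-1)(L-2)
\end{equation}
bits in expectation.

Add the larger of (\ref{eq:first1}) and (\ref{eq:first2}) to $t$ times (\ref{eq:late}). For some $x$, the segment $\alpha(x)$ delivers at least $\Gamma(m,t)(L-2)$ bits. It extends to an admissible execution without faults, which proves the converse. \eop

\medskip
\textbf{Proof of Proposition 2:} We use the segments $\alpha(x)$ above. By linearity, their pattern of messages does not depend on $x$. Take $H\subset Q$ with $|H|=k+1$, and let $\ell_H$ be the number of bits delivered between members of $H$ in the first phase.

Consider tuples $(x_v)_{v\in H}$ of inputs such that, for all $u,v\in H$, each message delivered between $u$ and $v$ in this phase is the same in $\alpha(x_u)$ as in $\alpha(x_v)$. This imposes $\ell_H$ homogeneous linear equations on $(k+1)L$ binary unknowns.

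Given a solution, let the $t$ terminals of $Q\setminus H$ be faulty. They follow the common pattern, and send to each $v\in H$ what it receives from them in $\alpha(x_v)$. By induction on the steps, each $v\in H$ behaves as in $\alpha(x_v)$, and so outputs $x_v$. By agreement, the tuple is constant. The solution space therefore has dimension $L$, which gives $\ell_H\ge kL$.

We now average over $H$, as in \cite{LV10}. Each pair in $Q$ lies in a fraction $\frac{(k+1)k}{q(q-1)}$ of these sets. So the first phase delivers at least $\frac{q(q-1)}{k+1}L$ bits. Adding $t$ times (\ref{eq:late}) completes the proof. \eop

\medskip
\textbf{Proof of Theorem 3:} We keep the tickets and replace sessions by single messages. Digests are used to check the encoding, as in \cite{CT}.

Let $N=\lceil\sqrt{L/(m\kappa)}\,\rceil\ge m$ and $B=\lceil L/N\rceil$. The hypotheses give $B\ge\kappa\ge\log(mN)$. We may thus identify the labels $(u,i)$, $u\in\M$, $1\le i\le N$, with distinct elements of $GF(2^B)$. The input is regarded as a polynomial $f$ of degree less than $N$.

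The source posts the $mN$ digests $D(f(z))$, \emph{adopts} $f$, and outputs its input. Every other terminal $v$ has $N+m$ posting instances for tickets. A terminal $u$ that has adopted a polynomial answers each ticket of $v$ naming a label $(u,i)$ by sending $v$ the value of the polynomial at that label.

On seeing the list of digests, $v$ posts tickets for $(u,1)$, for all $u\ne v$. When it receives from $u$ a block for its outstanding ticket $(u,i)$, and the block has the listed digest, it records the block. If it has recorded fewer than $N$ blocks, it then posts a ticket for $(u,i+1)$. It thus uses fewer than $N+m$ tickets. Having recorded $N$ blocks, it interpolates a polynomial of degree less than $N$ and checks all $mN$ digests. If they match, it adopts the polynomial and outputs its first $L$ bits.

Consider a collision-free execution in which a fault-free terminal $u$ adopts a polynomial $g$. The posted digests are then those of $g$, and every fault-free terminal eventually sees them. So every block recorded by a fault-free terminal $v$ is the value of $g$ at its label. Since $u$ answers all tickets addressed to it, any fault-free $v$ other than $u$ and the source eventually records $N$ blocks. It then adopts $g$. This proves agreement and totality when the source is faulty. When the source is fault-free, taking $u=1$ proves all three properties.

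In any execution, the fault-free terminals send at most $(m-1)(N+m)$ blocks, each of $B+O(\kappa)$ bits including its header. By Lemma 1, the digests and tickets cost $O(m^3N\kappa)$ bits. The total is
\[
(m-1)L+O\big(m^2L/N+m^3N\kappa\big),
\]
which is the asserted bound. \eop

\section{Discussion}

Theorem 1 leaves the terms of lower order open. Our protocol runs sessions for all quorums, so its advantage appears only when $L$ is exponentially large in $m$. We do not know whether the same leading term can be attained with a remainder that is polynomial in $m$, as it is in Theorem 3.

Both protocols save bits by proceeding in many small steps, whereas those of \cite{Locher,MiniCast} take a few rounds. The tradeoff between overhead and the number of rounds remains to be determined. Nor have we tried to balance the load among the terminals.

Lastly, in asynchronous agreement every terminal has a long input, and no source exists to issue the first tickets. Lemmas 2 and 4 do not rely on a fault-free source, and may help to find the optimal leading term for that problem.

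\section*{Appendix A: Proof of Lemma 2}

Let $a_u=(u,u^2,\ldots,u^k)^{\mathsf T}\in\mathbb Z^k$ for $u\in\M$. By the Vandermonde determinant, any $k+1$ of these points are affinely independent.

Put $\lambda=\lceil\sqrt b\,\rceil$ and $\ell=\lambda+3k$, with $b$ so large that $\ell\le2^\lambda$. There are $2^{k\lambda^2+3k^2\lambda}$ matrices $X$ of size $k\times\ell$ with entries in $\{1,\ldots,2^\lambda\}$. Their Gram matrices $XX^{\mathsf T}$ take at most $(\ell2^{2\lambda})^{k^2}\le2^{3k^2\lambda}$ values. Hence at least $2^{k\lambda^2}\ge2^{kb}$ of them have the same Gram matrix $G$. Fix an injective map $x\mapsto X(x)$ from $\{0,1\}^{kb}$ into this class.

For $u<v$, let $h_{uv}(x)=h_{vu}(x)$ be the binary encoding of the row vector
\[
(a_u-a_v)^{\mathsf T}X(x).
\]
Its $\ell$ entries are integers of absolute value at most $km^k2^\lambda$. So we may take
\[
\beta=\ell\big\lceil\lambda+\log(2km^k+1)\big\rceil,
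\]
which satisfies $b\le\beta\le b+O(\sqrt b)$.

(a) For any $k$ terminals $u\ne v$, the vectors $a_u-a_v$ form a basis of $\mathbb R^k$. The corresponding row vectors therefore determine $X(x)$, and hence $x$.

(b) Since $k+1\ge2$, it suffices to treat the case $H=\{v_0,\ldots,v_k\}$. Write $X_i=X(x_{v_i})$. For $1\le i\le k$, put
\[
d_i=a_{v_i}-a_{v_0},\qquad E_i=X_i-X_0.
\]
The hypothesis says that $d_i^{\mathsf T}E_i=0$ and $(d_i-d_j)^{\mathsf T}(E_i-E_j)=0$. Consequently,
\begin{equation}\label{eq:skew}
d_i^{\mathsf T}E_j+d_j^{\mathsf T}E_i=0,\qquad 1\le i,j\le k.
\end{equation}

Choose any positive numbers $\omega_1,\ldots,\omega_k$. Let $w=\sum_j\omega_jd_j$ and $r_i=w^{\mathsf T}X_i$ for $0\le i\le k$. By (\ref{eq:skew}),
\[
\sum_{i=1}^k\omega_i(r_i-r_0)=\sum_{i,j}\omega_i\omega_j\,d_j^{\mathsf T}E_i=0.
\]
All the $r_i$ have the same squared Euclidean norm $w^{\mathsf T}Gw$. Therefore
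\begin{align*}
\sum_{i=1}^k\omega_i\|r_i-r_0\|^2
&=\sum_{i=1}^k\omega_i\big(\|r_i\|^2-\|r_0\|^2\big)\\
&\quad-2\Big\langle r_0,\sum_{i=1}^k\omega_i(r_i-r_0)\Big\rangle=0.
\end{align*}
Thus $w^{\mathsf T}E_i=0$ for every $i$. The $d_j$ form a basis, so the vectors $w$ obtained in this way span $\mathbb R^k$. Hence every $E_i$ is zero, and all the $x_{v_i}$ are equal. \eop

\section*{Appendix B: Proof of Lemma 4}

Let $\mu_1,\ldots,\mu_r$ be the common list of messages. Their deliveries divide each of $\alpha$ and $\alpha'$ into $r+1$ intervals, numbered $0,\ldots,r$.

We construct an execution with faulty set $F$, in which $v$ behaves as in $\alpha$ and the terminals of $H$ behave as in $\alpha'$. If the source is not in $F$, it has the input of the segment that it follows. For $j=0,\ldots,r$ in turn, perform the steps of $v$ in interval $j$ of $\alpha$, then the steps of the terminals of $H$ in interval $j$ of $\alpha'$, and then, if $j<r$, deliver $\mu_{j+1}$.

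Each of these deliveries is possible. A message from $F$ is sent by a faulty terminal just before it is needed. A message within $H$ was sent earlier in $\alpha'$, at a step that has already been performed, and likewise for a message from $v$ to itself in $\alpha$. If $\mu_{j+1}$ goes from $v$ to $H$, it was sent in $\alpha$ before the end of interval $j$, and all steps of $v$ up to that point have been performed. If it goes from $H$ to $v$, the same holds with $\alpha'$ in place of $\alpha$.

By induction, $v$ has the same view as in $\alpha$, and each terminal of $H$ has the same view as in $\alpha'$. So $v$ outputs $x$, and a terminal of $H$ outputs $x'$. Delivering the remaining messages in order of age extends this segment to an admissible execution. Agreement now gives $x=x'$. \eop

\end{document}
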